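\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cork}{corank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\im}{Im}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Random alternating integer matrices]{The rank of a random alternating integer matrix has a transition at entries of size $\sqrt n$}
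\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choose $A$ uniformly among the $n\times n$ alternating matrices with entries in $\{-X,\ldots,X\}$. For fixed $r\geq 2$ of the same parity as $n$, we prove that
\[ \PP(\cork A\geq r)=\min\big\{X^n,(X\sqrt n)^{n/2}\big\}^{-(r-1)}\,(X\sqrt n)^{o(n)}, \]
uniformly in $X$. This determines the ranks in the Park--Poonen--Voight--Wood model for elliptic curves without the assumption that $n$ grows slowly.
\end{abstract}

\maketitle

\section{Introduction}

Take a random $n\times n$ matrix with entries in $\{-X,\ldots,X\}$. The probability that it is singular, or more generally that it has a given rank, has been studied in two largely separate ways, according to which of $n$ and $X$ is held fixed.

When $X$ is fixed, the question belongs to combinatorial probability. For independent entries it goes back to Koml\'os \cite{Kom}. The first exponential bound for sign matrices is due to Kahn, Koml\'os and Szemer\'edi \cite{KKS}, the correct rate to Tikhomirov \cite{Tik}, and the asymptotic formula $(2+o(1))n^22^{-n}$ to a recent preprint of Hu, Song and Wu \cite{HSW}. For symmetric sign matrices, Costello, Tao and Vu \cite{CTV} showed that the probability tends to zero. Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS} obtained an exponential bound, and the rate is determined in the preprint \cite{OAI}. Nguyen and Wood \cite{NW} proved a sub-exponential bound for alternating matrices of even size. In all the sharp results, singularity is explained by a relation among very few rows or columns.

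When $n$ is fixed and $X\to\infty$, the question belongs to the geometry of numbers. Katznelson \cite{Kat} treated general matrices and Eskin and Katznelson \cite{EK} treated symmetric ones. Park, Poonen, Voight and Wood \cite[Theorem 9.1.1]{PPVW} adapted their method to a uniformly random \emph{alternating} matrix $A$, that is, one with $A^T=-A$. For $1\leq r\leq n$ with $n-r$ even, they obtained
\begin{equation}\label{eq:PPVW}
\PP(\cork A\geq r)\asymp_n X^{-n(r-1)/2},
\end{equation}
where the implied constants depend on $n$ (see \cite{Poo} for this formulation). Already for $r=2$ this is far larger than the probability $(2X+1)^{-n+1}$ that a given row vanishes. The estimate \eqref{eq:PPVW} is the basis of their well-known heuristic that all but finitely many elliptic curves over $\mathbb Q$ have rank at most $21$.

Much less is known when both parameters grow. For independent entries, Karingula and Lovett \cite{KL} proved a bound $X^{-cn}$. For alternating matrices, the correct exponent was known, as far as we are aware, only when $n$ grows so slowly that the constants in \eqref{eq:PPVW} can be ignored. This matters because $n$ and $X$ both tend to infinity in the model of \cite{PPVW}.

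We determine the probability throughout the range. Write
\begin{equation}\label{eq:QB}
Q:=(X\sqrt n)^{n/2}\qquad\text{and}\qquad B:=\min\{X^n,Q\}.
\end{equation}
For even $n$, the number $Q$ is the root mean square of the Pfaffian up to a factor $e^{O(n)}$, since
\begin{equation}\label{eq:det}
\EE\det A=\EE(\Pf A)^2=(n-1)!!\,\big(X(X+1)/3\big)^{n/2}=e^{O(n)}Q^2.
\end{equation}

\begin{theorem}\label{thm:main}
For every $r\geq 2$ and $\eps>0$ there is a constant $C_{r,\eps}$ with the following property. Let $X\geq1$ and $n\geq r$ be integers with $n-r$ even, and let $A$ be a uniformly random $n\times n$ alternating matrix with entries in $\{-X,\ldots,X\}$. Then
\[ 6^{-rn}B^{-(r-1)}\leq \PP(\cork A\geq r)\leq C_{r,\eps}\,Q^{\eps}B^{-(r-1)}. \]
\end{theorem}

The parity condition loses nothing, as alternating matrices have even rank. If $n\to\infty$ and $X\geq n^a$ for some fixed $a>0$, the theorem says that
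\[ \PP(\cork A\geq r)=\begin{cases} X^{-(1+o(1))(r-1)n} & \text{if } X\leq\sqrt n,\\[2pt] (X\sqrt n)^{-(1+o(1))(r-1)n/2} & \text{if } X\geq \sqrt n.\end{cases} \]
Thus zero rows account for the exponent below $X=\sqrt n$. Above that point the Pfaffian vanishes about as often as a random integer of its size. For $X=n^{o(1)}$ the factor $Q^\eps$ exceeds $B^{r-1}$, so we obtain nothing new about matrices with bounded entries.

The same bound holds for the other values of the Pfaffian.

\begin{corollary}\label{cor:pf}
For even $n$ and every $z\in\Z$, we have $\PP(\Pf A=z)\leq C_{2,\eps}2^nQ^\eps B^{-1}$.
\end{corollary}

\subsection{The model for ranks of elliptic curves}

The model of \cite{PPVW}, which refines that of \cite{BKLPR}, depends on a function $\eta(H)\to\infty$ and a function $X(H)$, which we take to be a positive integer. Independently for each elliptic curve $E/\mathbb Q$, of height $H$ say, one picks $n$ uniformly from $\{\lceil\eta(H)\rceil,\lceil\eta(H)\rceil+1\}$ and then a uniformly random $n\times n$ alternating matrix $A_E$ with entries bounded by $X(H)$. The corank $\rk'_E$ of $A_E$ models the rank of $E$, and the torsion of the cokernel models the Shafarevich--Tate group.

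The expected size of that group dictates that $\det A_E$ should be about $H^{1/12}$. In \cite{PPVW} the function $\eta$ is assumed, for technical reasons, to grow sufficiently slowly, and this requirement becomes $X^\eta=H^{1/12+o(1)}$. For general $\eta$, \eqref{eq:det} shows that it reads $(X\sqrt\eta)^\eta=H^{1/12+o(1)}$. We can now describe the model under either calibration.

\begin{corollary}\label{cor:model}
Suppose that one of the following holds.
\begin{enumerate}
\item $(X\sqrt\eta)^\eta=H^{1/12+o(1)}$ and $\eta\log\eta=(\lambda+o(1))\log H$, where necessarily $0\leq\lambda\leq1/6$. In this case put $\theta:=\min\{1,2-12\lambda\}$.
\item $X^\eta=H^{1/12+o(1)}$ and $\eta=X^{\lambda+o(1)}$, where $0\leq\lambda<\infty$. In this case put $\theta:=\min\{1+\lambda/2,2\}$.
\end{enumerate}
Then for each fixed $r\geq2$ and each $E$ of height $H$,
\[ \PP(\rk'_E\geq r)=H^{-\theta(r-1)/24+o(1)}. \]
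Almost surely, the number of $E$ of height at most $H$ with $\rk'_E\geq r$ is $H^{(20-\theta(r-1))/24+o(1)}$ if $\theta(r-1)<20$, is at most $H^{o(1)}$ if $\theta(r-1)=20$, and is bounded if $\theta(r-1)>20$.
\end{corollary}

The conclusions of \cite[Theorem 7.3.3]{PPVW}, including the bound $21$, are the case $\theta=1$. When the model is calibrated by the determinant, they therefore hold exactly as long as
\[ \eta(H)\leq\Big(\frac1{12}+o(1)\Big)\frac{\log H}{\log\log H}. \]
Past this size the model predicts more curves of high rank, and at $\lambda=1/6$ it predicts unbounded rank. If one keeps the calibration $X^\eta=H^{1/12+o(1)}$ instead, the bound falls from $21$ to $11$ as $\lambda$ increases from $0$ to $2$. These are, of course, statements about the model and not about actual elliptic curves.

\subsection{Outline of the proof and a trichotomy for lattices}

The proof of \eqref{eq:PPVW} counts matrices as points of lattices of dimension about $n^2/2$. Losing a constant factor in each dimension costs $e^{cn^2}$, which swamps the answer unless $X$ is exponentially large. We work with one row at a time, as in \cite{CTV}, so that all our lattices have dimension at most $n$.

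Consider $r=2$. If the leading $(n-1)\times(n-1)$ block has corank one, then $A$ is singular exactly when the last column lies in the lattice $\Gamma$ of integer vectors in the image of that block. One expects $\det\Gamma\approx Q$. A random column should then lie in $\Gamma$ with probability about $1/Q$, except that it equals the origin with probability about $X^{-n}$. This explains \eqref{eq:QB}. Two things could go wrong: $\Gamma$ might have far more points in the box than its determinant suggests, and its determinant might be far smaller than $Q$.

For the first problem we use the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RSD}. The columns of the matrix are themselves fairly short vectors of $\Gamma$, and from this we deduce that one of three things happens. Either $\Gamma$ has very few points in the box, or it has at most about the expected number, or its density increases substantially on passing to a smaller ball. In the last case we replace the random column by a shorter one, freeze it, and obtain a matrix that is \emph{more} likely to be singular. If we take the worst case over all matrices with boundedly many frozen rows from the outset, this case cannot dominate. Comparing a row with a more concentrated one is the method of Kahn, Koml\'os and Szemer\'edi \cite{KKS}. Turning such a comparison into a recursion over matrices with frozen rows is an idea of Hunter, Kwan and Sauermann \cite{HKS}, who used it for permanents.

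For the second problem, $\det\Gamma$ is the height of the vector of Pfaffians obtained by deleting one index. We divide the matrices into classes according to this height and set the loss in each class against its probability, as is done in \cite{CJMS} with the number of small singular values. Small height is again a lattice condition on the last row, so the trichotomy applies again. It reduces the question to the height of the vector of Pfaffians with two indices deleted, then three, and so on. Once a large constant number of indices has been deleted, small height imposes so many conditions that a crude estimate suffices.

\subsection{Organization}

Section~\ref{sec:defs} contains the definitions and the linear algebra. Section~\ref{sec:high} proves the crude estimate and Section~\ref{sec:step} the trichotomy; these two sections are independent, and each begins with the statement that is needed later. Section~\ref{sec:rec} combines them, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} and its corollaries. The lattice point count is derived from \cite{RSD} in Appendix~\ref{app}.

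\section{Main definitions}\label{sec:defs}

Put $N:=2X+1$ and $Y:=X\sqrt n$, so that $Q=Y^{n/2}$. We write $|\cdot|$ for the Euclidean norm on $\R^m$ and on its exterior powers. The determinant of a lattice is its covolume in its own span, and the zero lattice has determinant $1$.

Let $A$ be an $m\times m$ alternating integer matrix, let $\im A\subseteq\R^m$ be its real image, and put $\omega:=\sum_{v<v'}A_{vv'}e_v\wedge e_{v'}$. For $0\leq j\leq m$ with $m-j=2i$ even, define
\[ \Omega_j(A):=\omega^{\wedge i}/i!\ \in\ \textstyle\bigwedge^{2i}\Z^m. \]
The coordinates of $\Omega_j(A)$ are the Pfaffians of the principal submatrices obtained by deleting $j$ indices. If $\Omega_j(A)\neq0$, let $c_j(A)$ be the greatest common divisor of its coordinates, and define the \emph{height}
\[ h_j(A):=|\Omega_j(A)|/c_j(A)\geq1. \]

We use two classical normal forms (see \cite{New} for the second). If $A$ has rank $2\rho$, then
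\begin{equation}\label{eq:normal}
\omega=\sum_{l=1}^{\rho}s_l\,u_{2l-1}\wedge u_{2l}=\sum_{l=1}^{\rho}d_l\,f_{2l-1}\wedge f_{2l}.
\end{equation}
Here $u_1,\ldots,u_m$ is an orthonormal basis of $\R^m$ and $s_1\geq\cdots\geq s_\rho>0$, while $f_1,\ldots,f_m$ is a basis of $\Z^m$ and $d_1\mid\cdots\mid d_\rho$ are positive integers. The first $2\rho$ vectors of either basis span $\im A$. The columns of $A$ generate the same group as the vectors $d_lf_{2l-1}$ and $d_lf_{2l}$. We write $x^{(p)}$ for the $p$th coordinate of $x$ in the basis $f_1,\ldots,f_m$.

\begin{fact}\label{fact:normal}
Let $A$ have corank $k$ and let $j=m-2i$. Then $\Omega_j(A)\neq0$ if and only if $j\geq k$. In that case the following hold.
\begin{enumerate}
\item $c_j(A)=d_1\cdots d_i$ and $s_1\cdots s_i\leq|\Omega_j(A)|\leq2^ms_1\cdots s_i$.
\item $\det(\im A\cap\Z^m)=h_k(A)\leq s_1\cdots s_\rho$.
\item If $x\in\Z^m$ and $2i<p\leq m$, then every integer dividing $x\wedge\Omega_j(A)$ divides $c_j(A)x^{(p)}$, and $|x\wedge\Omega_j(A)|\geq2^{-m}|\Omega_j(A)||\langle x,u_p\rangle|$.
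\end{enumerate}
\end{fact}

\begin{proof}
Expanding \eqref{eq:normal} gives $\Omega_j(A)=\sum_{I}\bigwedge_{l\in I}d_l\,f_{2l-1}\wedge f_{2l}$, summed over the $i$-element subsets $I$ of $\{1,\ldots,\rho\}$, and similarly in the orthonormal basis. This gives the first assertion and (1). For $j=k$ there is a single term, so $\Omega_k(A)/c_k(A)=f_1\wedge\cdots\wedge f_{2\rho}$ and $|\Omega_k(A)|=s_1\cdots s_\rho$. This gives (2). Finally, the coefficient of $f_p\wedge f_1\wedge\cdots\wedge f_{2i}$ in $x\wedge\Omega_j(A)$ is $d_1\cdots d_ix^{(p)}$, and the corresponding coefficient in the orthonormal basis is $s_1\cdots s_i\langle x,u_p\rangle$.
\end{proof}

For $x\in\Z^m$, let
\[ A^x:=\begin{pmatrix}A&x\\-x^T&0\end{pmatrix}. \]
If $A$ has corank $k$, then $A^x$ has corank $k+1$ when $x\in\im A$, and corank $k-1$ otherwise.

\begin{fact}\label{fact:border}
Let $A$ have corank $k$, and let $k<j<m$ with $j-k$ odd. Then
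\begin{align*}
|\Omega_j(A^x)|^2&=|\Omega_{j-1}(A)|^2+|x\wedge\Omega_{j+1}(A)|^2,\\
c_j(A^x)&=\gcd\big(c_{j-1}(A),\,x\wedge\Omega_{j+1}(A)\big),
\end{align*}
and so $h_j(A^x)\geq h_{j-1}(A)$. Moreover, if $z$ is a column of $A$, then $z\wedge\Omega_{j+1}(A)$ is divisible by $c_{j-1}(A)$ and has norm at most $|\Omega_{j-1}(A)|$.
\end{fact}

\begin{proof}
The form attached to $A^x$ is $\omega+x\wedge e_{m+1}$. Hence $\Omega_j(A^x)=\Omega_{j-1}(A)+x\wedge e_{m+1}\wedge\Omega_{j+1}(A)$, and the two summands occupy disjoint sets of coordinates. For the last assertion, the contraction of $\omega$ with $e_v$ is $-Ae_v$. So $-Ae_v\wedge\Omega_{j+1}(A)$ is the contraction of $\Omega_{j-1}(A)$ with $e_v$, whose non-zero coordinates are, up to sign, some of those of $\Omega_{j-1}(A)$.
\end{proof}

For a set $S$ of indices $j$ at which the heights are defined, we measure how small they are by
\[ W_S(A):=\prod_{j\in S}\phi(h_j(A)),\qquad\text{where}\quad\phi(t):=\frac1{\min\{t,B\}}. \]
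Each factor is at most $1$. We write $S\pm1$ for the translates of $S$, and we note that
\begin{equation}\label{eq:phi}
\phi(t)\leq\phi(t')\max\{1,t'/t\}\qquad\text{for all }t,t'>0.
\end{equation}

Next we introduce the class of random matrices over which the recursion runs. We write $A_F$ for the principal submatrix on a set of indices $F$.

\begin{definition}
A random $m\times m$ alternating integer matrix $A$ is \emph{$b$-pinned} if $n-b\leq m\leq n$ and there is a set $F$ of at most $b$ indices such that the following hold. The rows and columns indexed by $F$ are deterministic, with entries at most $Y$ in absolute value. The matrix $A_F$ is non-singular, or $F$ is empty. The remaining entries above the diagonal are independent and uniform in $\{-X,\ldots,X\}$.

A \emph{$b$-pinned column} is a random integer vector in which at most $b$ coordinates are deterministic and at most $Y$ in absolute value, and the others are independent and uniform in $\{-X,\ldots,X\}$.
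\end{definition}

\begin{fact}\label{fact:pin}
Let $A$ be alternating and let $A_F$ be non-singular.
\begin{enumerate}
\item If $A$ is singular, then some index $v\notin F$ can be deleted without changing the rank.
\item Suppose that column $v$ is not in the span of the columns indexed by $F$. Then there is $v'\notin F\cup\{v\}$, depending only on the columns indexed by $F\cup\{v\}$, such that $A_{F\cup\{v,v'\}}$ is non-singular.
\end{enumerate}
\end{fact}

\begin{proof}
A non-zero kernel vector cannot be supported on $F$, so it is non-zero at some $v\notin F$. Then column $v$ is a combination of the other columns, and likewise for row $v$. This proves (1). In (2), column $v$ of the Schur complement of $A_F$ is non-zero and is determined by the columns indexed by $F\cup\{v\}$. Let $v'$ index its first non-zero entry. The Schur complement is alternating, so $v'\neq v$ and its restriction to $\{v,v'\}$ is non-singular.
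\end{proof}

\subsection{Conventions on parameters}

In Sections~\ref{sec:high}--\ref{sec:rec} we fix $a\in(0,1)$, and we assume that $X\geq n^a$ and that $n$ is large. In particular $Y$ and $n^2$ are both at most $X^{2/a}$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $n\to\infty$, uniformly in $X$ and in the matrices involved. The rate may depend on $a$ and on any parameter described as fixed. Since $Q\geq n^{n/4}$, each of $e^{O(n)}$, $(\log n)^n$ and $Y^{O(\log n)}$ is $Q^{o(1)}$. The letter $C$ denotes an absolute constant that may change from line to line.

\section{Heights I: deleting many indices}\label{sec:high}

This section shows that $h_j$ is almost never small when $j$ is a large constant. It will be important that the threshold $J$ does not depend on $b$.

\begin{theorem}\label{thm:high}
For all $K\geq1$ and $\eps\in(0,1)$ there is $J=J(a,K,\eps)$ with the following property. For fixed $b$, fixed even $j\geq J$ and large $n$, every $b$-pinned matrix $A$ satisfies
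\[ \PP\big(\det A\neq0\ \text{ and }\ h_j(A)\leq Q^{1-\eps}\big)\leq Q^{-K}. \]
\end{theorem}

We need the following inequality of Rudelson and Vershynin \cite[Corollary 1.4]{RV}.

\begin{theorem}\label{thm:RV}
Let $\xi$ be a random vector with independent real coordinates, each of which lies in any closed interval of length $2\tau$ with probability at most $\beta$. If $\pi$ is an orthogonal projection of rank $p$, then $\PP(|\pi\xi-y|\leq\tau\sqrt p)\leq(C\beta)^p$ for every $y$.
\end{theorem}

\subsection{Anti-concentration at all scales}

For a vector that is uniform on $\{-X,\ldots,X\}^l$, Theorem~\ref{thm:RV} gives no further gain below unit scale. We can go further if we know $l$ independent short vectors that respect the condition being tested. The price is a constant factor in the exponent. Put $D:=\lceil4/a\rceil$, so that $N^D\geq n^2Y$.

\begin{lemma}\label{lem:digits}
Let $l\leq n$, and let $z_1,\ldots,z_l\in\Z^l$ be linearly independent, with entries at most $Y$ in absolute value. Let $x$ be uniform on $\{-X,\ldots,X\}^l$ and let $y\in\Z^l$.
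\begin{enumerate}
\item If a lattice $\Lambda\subseteq\Z^l$ contains $z_1,\ldots,z_l$, then $\PP(x+y\in\Lambda)\leq(3/\det\Lambda)^{1/D}$.
\item If $\pi$ is an orthogonal projection of rank $p\geq1$ and $|\pi z_v|\leq t$ for all $v$, then $\PP(|\pi(x+y)|\leq t)\leq(Ct/\sqrt p)^{p/D}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (2) put $\Lambda:=\Z^l$. Let $E$ be the set of $x$ for which the event holds, and let
\[ E':=E+N\cdot E+\cdots+N^{D-1}\cdot E. \]
Expansions in base $N$ with digits in $\{-X,\ldots,X\}$ are unique, so $|E'|=|E|^D$. The set $E'$ lies in a single coset of $\Lambda$ and in the cube $[-N^D/2,N^D/2]^l$.

The $\Lambda$-translates of the parallelepiped $\{\sum_v\lambda_vz_v:|\lambda_v|\leq1/2\}$ cover $\R^l$, so it contains a measurable fundamental domain $\mathcal D$ for $\Lambda$. The sets $z+\mathcal D$ with $z\in E'$ are disjoint. Their union therefore has volume $|E|^D\det\Lambda$. It lies in a cube of side $(1+1/n)N^D$, because $lY\leq N^D/n$, and this cube has volume at most $3N^{Dl}$. This proves (1).

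In case (2), the image of the union under $\pi$ lies in a ball of radius $N^Dt+lt/2\leq2N^Dt$. By Theorem~\ref{thm:RV}, applied to a uniform point of the cube, the union occupies at most a proportion $(Ct/\sqrt p)^p$ of it. Hence $(|E|/N^l)^D\leq3(Ct/\sqrt p)^p$.
\end{proof}

\subsection{The growth of the height in one step}

For an alternating integer matrix of rank at least $2i$, put
\[ R_i(A):=\frac{s_1\cdots s_i}{d_1\cdots d_i}, \]
with $R_0(A)=1$. By Fact~\ref{fact:normal}, we have $h_{m-2i}(A)\geq R_i(A)$ when $A$ has size $m$.

\begin{lemma}\label{lem:growth}
Let $l=2i+q<n$, where $i\geq0$ and $q\geq4D+1$. Let $A$ be a deterministic $l\times l$ alternating integer matrix of corank at most $1$, with entries at most $Y$ in absolute value. Let $x\in\Z^l$ be a $b$-pinned column, and define $L$ by
\[ R_{i+1}(A^x)=R_i(A)\cdot X\sqrt q/L. \]
Then $\EE L^{q/(16D)}\leq N^bC^q$.
\end{lemma}

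\begin{proof}
We use the normal forms \eqref{eq:normal} of $A$, which has rank at least $2i+2$. Let $\pi$ be the orthogonal projection onto the span of $u_{2i+1},\ldots,u_l$, and set
\[ U:=\frac{X\sqrt q}{\max\{s_{i+1},|\pi x|\}},\qquad G:=\gcd\big(d_{i+1},x^{(2i+1)},\ldots,x^{(l)}\big). \]

We first show that $L\leq UG$. By Facts~\ref{fact:normal} and~\ref{fact:border}, the denominator of $R_{i+1}(A^x)$ divides $d_1\cdots d_iG$. The square of the numerator is the product of the $2i+2$ largest singular values of $A^x$. So the numerator is at least $|\Pf(O^TA^xO)|$ for every matrix $O$ with $2i+2$ orthonormal columns. The columns $u_1,\ldots,u_{2i+2}$ give the value $s_1\cdots s_{i+1}$. If $\pi x\neq0$, the columns $u_1,\ldots,u_{2i},\pi x/|\pi x|,e_{l+1}$ give $s_1\cdots s_i|\pi x|$, because $\pi x$ pairs to zero with $u_1,\ldots,u_{2i}$. Thus $L\leq UG$.

Next we show that for all $T\geq1$,
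\begin{equation}\label{eq:tails}
\PP(U\geq T),\ \PP(G\geq T)\leq N^bC^qT^{-q/(4D)}.
\end{equation}
The vector $x$ is a translate of a uniform vector conditioned to vanish on at most $b$ coordinates. We may therefore apply Theorem~\ref{thm:RV} and Lemma~\ref{lem:digits} to it at the cost of a factor $N^b$. For $z_1,\ldots,z_l$ we take $l-1$ independent columns of $A$ and a standard basis vector $e_v$ outside their span.

Let $d\mid d_{i+1}$. The lattice $\Lambda_d:=\{z\in\Z^l:d\mid z^{(p)}\text{ for all }p>2i\}$ has index $d^q$, and it contains $d\Z^l$ and the columns of $A$. So $\Lambda_d+\Z e_v$ has index at least $d^{q-1}$, and Lemma~\ref{lem:digits}(1) gives $\PP(G=d)\leq3N^bd^{-(q-1)/D}$. Since $(q-1)/(2D)\geq2$, summing over $d\geq T$ proves \eqref{eq:tails} for $G$.

If $U\geq T$, then $s_{i+1}$ and $|\pi x|$ are both at most $t:=X\sqrt q/T$. For $T\leq X$, Theorem~\ref{thm:RV} with $\tau=X/T$ bounds the probability by $N^b(C/T)^q$. For $X\leq T\leq X^2$, the case $T=X$ gives the bound $N^bC^qT^{-q/2}$. For $T\geq X^2$, let $\pi'$ be the projection onto a $(q-1)$-dimensional subspace of the range of $\pi$ that is orthogonal to $e_v$. We may assume $s_{i+1}\leq t$. Every column $z$ of $A$ has $|\pi'z|\leq s_{i+1}$, and $\pi'e_v=0$. So Lemma~\ref{lem:digits}(2) bounds the probability by
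\[ N^b(CX/T)^{(q-1)/D}\leq N^bC^qT^{-(q-1)/(2D)}. \]
This proves \eqref{eq:tails}.

Integrating \eqref{eq:tails} shows that $\EE U^{q/(8D)}$ and $\EE G^{q/(8D)}$ are at most $1+N^bC^q$. The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:high}}

Take $J:=\lceil32D(K+5)/\eps\rceil$. Let $A$ have size $m$, which we may assume is even, and pinned set $F$. Suppose that $A$ is non-singular. Repeated use of Fact~\ref{fact:pin}(2) gives an ordering of the indices, beginning with $F$, in which the leading $l\times l$ block $A_l$ is non-singular for every even $l\geq|F|$. In such an ordering
\begin{equation}\label{eq:good}
\cork A_l\leq1\qquad\text{for all }|F|\leq l\leq m.
\end{equation}
There are at most $n!\leq Q^4$ orderings. We fix one and work on the event \eqref{eq:good}.

Put $l_0:=(m+j)/2$, which exceeds $b$. For $l_0\leq l<m$, apply Lemma~\ref{lem:growth} to the step from $A_l$ to $A_{l+1}$, with $i=l-l_0$ and $q=m+j-l$, and call the resulting variable $L_q$. Set $L_q:=0$ if $\cork A_l>1$. As $q$ runs from $l_0$ down to $j+1$, the definitions telescope. On the event \eqref{eq:good} we obtain
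\[ h_j(A)\geq R_{(m-j)/2}(A)=\prod_{q=j+1}^{l_0}\frac{X\sqrt q}{L_q}=Q^{1+o(1)}\prod_{q=j+1}^{l_0}L_q^{-1}, \]
by Stirling's formula. So if also $h_j(A)\leq Q^{1-\eps}$, then $\prod_qL_q\geq Q^{\eps/2}$.

The new column is independent of $A_l$, and $q>J$. Lemma~\ref{lem:growth} and Jensen's inequality therefore give
\[ \EE\big[L_q^{J/(16D)}\,\big|\,A_l\big]\leq N^{bJ/q}C^J. \]
Hence $\EE\prod_qL_q^{J/(16D)}\leq N^{bJ\log n}C^{Jn}=Q^{o(1)}$. By Markov's inequality and the union bound over orderings, the probability in the theorem is at most $Q^{4-\eps J/(32D)+o(1)}\leq Q^{-K}$. \qed

\section{Heights II: a trichotomy for the last row}\label{sec:step}

We now estimate the effect of one row with no constant loss in the exponent. Fix $\delta\in(0,a)$ and put
\[ X_\delta:=XY^{-\delta/4}. \]
Then $1\leq X_\delta\leq X$ and $X_\delta^n=X^nQ^{-\delta/2}$. Given an $m\times m$ matrix $A$ with $m\leq n$ and a set of indices $F$, let $\cZ$ be the set of $y\in\Z^m$ with $|y|\leq X_\delta\sqrt n$ that are not in the span of the columns indexed by $F$. Comparing volumes shows that
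\begin{equation}\label{eq:Z}
|\cZ|\leq(CX_\delta)^n.
\end{equation}

\begin{theorem}\label{thm:step}
Fix $b$, $k$, $\delta$ and a finite set $S$ of integers $j>k$ with $j-k$ odd. Let $n-b\leq m<n$ and $|F|\leq b$. Let $A$ be a deterministic $m\times m$ alternating integer matrix of corank $k$, with entries at most $Y$ in absolute value, and let $x\in\Z^m$ be a $b$-pinned column. Suppose that either
\begin{itemize}
\item[(up)] $V=\im A$ and $\cE$ is the event $x\in\im A$; or
\item[(down)] $k=1$, $V=\R^m$ and $\cE$ is the event $x\notin\im A$.
\end{itemize}
Then $\EE[W_S(A^x)\one_\cE]$ is at most
\begin{equation}\label{eq:step}
Q^{o(1)}\bigg(Q^\delta\,\frac{W_{S-1}(A)}B+Q^{4\delta}\,\frac{W_{S+1}(A)}{\det(V\cap\Z^m)}+\frac{Q^{-\delta^2/2}}{X_\delta^n}\sum_{y\in\cZ\cap V}W_S(A^y)\bigg).
\end{equation}
\end{theorem}

For a lattice $\Gamma$ in a Euclidean space with norm $\|\cdot\|$, and for $t>0$, define
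\[ \mu_\Gamma(t):=\max_{M\subseteq\Gamma}\frac{t^{\rk M}}{\det M}, \]
where $M$ runs over all sublattices, including $\{0\}$. The next lemma is a form of the reverse Minkowski theorem and is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:count}
Let $n\geq2$, let $\Gamma$ have rank at most $n$, and let $t>0$ and $R\geq1$. Then $\Gamma$ has at least $\mu_\Gamma(t)$ points of norm at most $t\sqrt n$, and at most $(Ce^{\pi R^2}\log n)^n\mu_\Gamma(t)$ points of norm at most $Rt\sqrt n$.
\end{lemma}

\subsection{Small height as a lattice condition}

We work in the setting of Theorem~\ref{thm:step}, and we write $\Omega_j$, $c_j$ and $h_j$ for the quantities attached to $A$. The \emph{type} of an outcome $x$ in $\cE$ is the list $(g_j,t_j)_{j\in S}$, where $g_j:=c_j(A^x)$ and $t_j$ is the least power of two with $t_j\geq|\Omega_j(A^x)|$. By Fact~\ref{fact:border},
\begin{equation}\label{eq:type}
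g_j\mid c_{j-1}\qquad\text{and}\qquad|\Omega_{j-1}|\leq t_j.
\end{equation}
All the Pfaffian vectors here have norm at most $2^n(nY)^{n/2}\leq Q^4$. Since $c_{j-1}$ is a non-zero integer of at most this size, the divisor bound shows that there are only $Q^{o(1)}$ types.

Fix a type that occurs, and put $\hat h_j:=t_j/g_j$. Define the lattice
\[ \Gamma:=\big\{y\in V\cap\Z^m:\ g_j\mid y\wedge\Omega_{j+1}\text{ for all }j\in S\big\}, \]
and give $V$ the Euclidean norm
\[ \|y\|^2:=|y|^2+\sum_{j\in S}t_j^{-2}|y\wedge\Omega_{j+1}|^2. \]
Determinants of $\Gamma$ and its sublattices are taken in this norm, while $\det(V\cap\Z^m)$ always refers to the standard norm.

\begin{claim}\label{claim:lattice}
For large $n$, the following hold.
\begin{enumerate}
\item Every $x$ of the given type lies in $\Gamma$, has $\|x\|\leq(b+2)Y$, and has $W_S(A^x)\leq2^{|S|}\prod_j\phi(\hat h_j)$.
\item Every $y\in\Gamma$ with $\|y\|\leq Y$ has $\prod_j\phi(\hat h_j)\leq(2Y)^{|S|}W_S(A^y)$.
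\item The vectors $y\in\Gamma$ with $\|y\|\leq Y^2$ span $V$.
\item $\displaystyle\frac{\prod_j\phi(\hat h_j)}{\det\Gamma}\leq2^{n|S|}\frac{W_{S+1}(A)}{\det(V\cap\Z^m)}$.
\end{enumerate}
\end{claim}

\begin{proof}
For (1), Fact~\ref{fact:border} shows that $x\in\Gamma$ and that $\|x\|^2\leq|x|^2+|S|\leq(b+1)Y^2+|S|$. Also $h_j(A^x)\geq\hat h_j/2$, so the last assertion follows from \eqref{eq:phi}.

For (2), Fact~\ref{fact:border} and \eqref{eq:type} give $g_j\mid c_j(A^y)$ and $|\Omega_j(A^y)|^2\leq(1+Y^2)t_j^2$. Thus $h_j(A^y)\leq2Y\hat h_j$, and we apply \eqref{eq:phi} again.

For (3), the last part of Fact~\ref{fact:border} and \eqref{eq:type} show that each column $z$ of $A$ lies in $\Gamma$ and has $\|z\|^2\leq nY^2+|S|\leq Y^4$. In case (up) these columns span $V$. In case (down) they span a hyperplane, and we add any $x$ of the given type.

For (4), let $S':=\{j\in S:h_{j+1}\geq\hat h_j\}$. We apply Fact~\ref{fact:normal}(3) to $\Omega_{j+1}$ with $p=m-j$, for each $j\in S'$. These values of $p$ are distinct and less than $m-k$, so the vectors $f_{m-j}$ and $u_{m-j}$ lie in $V$. Every $y\in\Gamma$ has $g_j\mid c_{j+1}y^{(m-j)}$. Hence the index of $\Gamma$ in $V\cap\Z^m$ is at least $\prod_{j\in S'}g_j/c_{j+1}$. Moreover, on $V$ we have
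\[ \|y\|^2\geq|y|^2+\sum_{j\in S'}\big(2^{-n}|\Omega_{j+1}|/t_j\big)^2\langle y,u_{m-j}\rangle^2. \]
So changing the norm multiplies volumes in $V$ by at least $\prod_{j\in S'}2^{-n}|\Omega_{j+1}|/t_j$. Together these give
\[ \det\Gamma\geq2^{-n|S|}\det(V\cap\Z^m)\prod_{j\in S}\max\{1,h_{j+1}/\hat h_j\}, \]
and (4) follows from \eqref{eq:phi}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:step}}

It suffices to bound the contribution of each type by \eqref{eq:step}. Fix a type, let $P$ be its probability, and let $\Gamma$ be its lattice. Each outcome of $x$ has probability at most $N^{-(n-2b)}\leq Q^{o(1)}X^{-n}$. By Claim~\ref{claim:lattice}(1) and Lemma~\ref{lem:count},
\begin{equation}\label{eq:P}
P\leq Q^{o(1)}X^{-n}\mu_\Gamma(X).
\end{equation}
Let $M$ be a sublattice attaining $\mu_\Gamma(X)$, and let $\ell$ be its rank.

\medskip
\noindent\emph{Case 1: $\mu_\Gamma(X)\leq Q^\delta$.} Here $P\leq Q^{\delta+o(1)}/B$. By Fact~\ref{fact:border} we always have $W_S(A^x)\leq W_{S-1}(A)$, so the contribution is bounded by the first term of \eqref{eq:step}.

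\medskip
\noindent\emph{Case 2: $\ell\geq(1-\delta)n$.} By Claim~\ref{claim:lattice}(3), we can enlarge $M$ to a sublattice of finite index in $\Gamma$ by adding at most $\delta n$ vectors of norm at most $Y^2$. Hence
\[ \det\Gamma\leq Y^{2\delta n}\det M=Q^{4\delta}\det M. \]
Since $X^{-n}\mu_\Gamma(X)\leq1/\det M$, we get $P\leq Q^{4\delta+o(1)}/\det\Gamma$. By parts (1) and (4) of Claim~\ref{claim:lattice}, the contribution is bounded by the second term of \eqref{eq:step}.

\medskip
\noindent\emph{Case 3: $\mu_\Gamma(X)>Q^\delta$ and $\ell<(1-\delta)n$.} Testing with the same sublattice $M$ gives
\[ \mu_\Gamma(X_\delta)\geq Y^{-\delta\ell/4}\mu_\Gamma(X)\geq Q^{-\delta(1-\delta)/2}\mu_\Gamma(X). \]
It follows that
\begin{equation}\label{eq:gain}
\mu_\Gamma(X_\delta)\geq Q^{\delta/2}\qquad\text{and}\qquad X^{-n}\mu_\Gamma(X)\leq Q^{-\delta^2/2}X_\delta^{-n}\mu_\Gamma(X_\delta).
\end{equation}
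By Lemma~\ref{lem:count}, at least $\mu_\Gamma(X_\delta)$ points $y\in\Gamma$ satisfy $|y|\leq\|y\|\leq X_\delta\sqrt n\leq Y$. A subspace of dimension at most $b$ contains at most $(2Y+1)^b=Q^{o(1)}$ of them. By the first inequality in \eqref{eq:gain}, at least $\mu_\Gamma(X_\delta)/2$ of them therefore belong to $\cZ\cap V$. Claim~\ref{claim:lattice}(2) now gives
\[ \mu_\Gamma(X_\delta)\prod_j\phi(\hat h_j)\leq Q^{o(1)}\sum_{y\in\cZ\cap V}W_S(A^y). \]
Combining this with \eqref{eq:P}, \eqref{eq:gain} and Claim~\ref{claim:lattice}(1), we see that the contribution is bounded by the third term of \eqref{eq:step}. \qed

\section{Closing the recursion}\label{sec:rec}

A \emph{state} is a pair $\sigma=(k,S)$, where $k\geq0$ is an integer and $S$ is a finite set of positive integers $j\geq k$ with $j-k$ even. Its \emph{weight} is $\max\{k-1,0\}+|S|$. We define
\[ \Psi_b(k,S):=\sup\,\EE\big[W_S(A)\one_{\cork A=k}\big], \]
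where the supremum is over all $b$-pinned matrices $A$. For an integer $w\geq0$, put
\[ \kappa_w(\sigma):=\sup_{b\geq0}\ \limsup_{n\to\infty}\ \sup_{X\geq n^a}\ \frac{\log\big(B^w\Psi_b(\sigma)\big)}{\log Q}. \]
Since $\Psi_b\leq1$ and $B\leq Q$, we have $-\infty\leq\kappa_w(\sigma)\leq w$. The result of this section says that each unit of weight costs a factor $B$.

\begin{theorem}\label{thm:rec}
If $\sigma$ has weight at least $w$, then $\kappa_w(\sigma)\leq0$.
\end{theorem}

The \emph{successor} of $\sigma=(k,S)$ is the state
\[ \sigma^+:=\begin{cases}\big(k-1,(S+1)\cup\{k-1\}\big)&\text{if }k\geq2,\\(0,S+1)&\text{if }k=1,\\(1,S+1)&\text{if }k=0.\end{cases} \]
It has the same weight as $\sigma$.

\begin{lemma}\label{lem:succ}
Let $w\geq1$ and suppose that Theorem~\ref{thm:rec} holds for $w-1$. If $\sigma$ has weight at least $w$, then $\kappa_w(\sigma)\leq\max\{0,\kappa_w(\sigma^+)\}$.
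\end{lemma}

\begin{proof}
Write $\sigma=(k,S)$. We may assume that $\kappa_w(\sigma)$ is finite. Fix $b$ and $\delta\in(0,a)$, and let $A$ be $b$-pinned with pinned set $F$. If we move an index $v\notin F$ to the last position, then $A=(A')^x$, where $A'$ is $(b+1)$-pinned and $x$ is an independent $b$-pinned column. The set $\cZ$ defined by $A'$ and $F$ is deterministic.

For each $y\in\cZ$, the last column of $(A')^y$ is deterministic and is not in the span of the columns indexed by $F$. Fact~\ref{fact:pin}(2) provides a deterministic index $v'$, and after conditioning on row $v'$ the matrix $(A')^y$ is $(b+2)$-pinned. By \eqref{eq:Z}, every state $(k',S)$ therefore satisfies
\begin{equation}\label{eq:freeze}
X_\delta^{-n}\sum_{y\in\cZ}\EE\big[W_S((A')^y)\one_{\cork(A')^y=k'}\big]\leq Q^{o(1)}\Psi_{b+2}(k',S).
\end{equation}

Suppose first that $k\geq1$. If $A$ has corank $k$, then by Fact~\ref{fact:pin}(1) there is a choice of $v$ for which $A'$ has corank $k-1$ and $x\in\im A'$. We take a union bound over $v$, condition on $A'$, and apply case (up) of Theorem~\ref{thm:step}, with $b+1$ and $k-1$ in place of $b$ and $k$. By Fact~\ref{fact:normal}(2),
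\[ \det(V\cap\Z^m)^{-1}=h_{k-1}(A')^{-1}\leq\phi(h_{k-1}(A')), \]
where $m$ is the size of $A'$. For $y\in V$, the matrix $(A')^y$ has corank $k$. Averaging over $A'$ and using \eqref{eq:freeze}, we obtain
\[ \Psi_b(\sigma)\leq Q^{o(1)}\Big(Q^\delta B^{-1}\Psi_{b+1}(\sigma^-)+Q^{4\delta}\Psi_{b+1}(\sigma^+)+Q^{-\delta^2/2}\Psi_{b+2}(\sigma)\Big), \]
where $\sigma^-:=(k-1,(S-1)\setminus\{0\})$. This state has weight at least $w-1$, since $0\in S-1$ is possible only when $k=1$. So $\kappa_{w-1}(\sigma^-)\leq0$. Letting $n\to\infty$ and then taking the supremum over $b$ gives
\[ \kappa_w(\sigma)\leq\max\big\{\delta,\ \kappa_w(\sigma^+)+4\delta,\ \kappa_w(\sigma)-\delta^2/2\big\}. \]
As $\kappa_w(\sigma)$ is finite, the last entry can be discarded. Letting $\delta\to0$ proves the lemma for $k\geq1$.

Now suppose that $k=0$. For any $v\notin F$, if $A$ is non-singular then $A'$ has corank $1$ and $x\notin\im A'$. We apply case (down) of Theorem~\ref{thm:step}, which is allowed because every element of $S$ is even and at least $2$. This time $(A')^y$ has corank $0$ or $2$, so $\Psi_b(0,S)$ is at most
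\[ Q^{o(1)}\Big(Q^\delta B^{-1}\Psi_{b+1}(1,S-1)+Q^{4\delta}\Psi_{b+1}(1,S+1)+Q^{-\delta^2/2}\big(\Psi_{b+2}(0,S)+\Psi_{b+2}(2,S)\big)\Big). \]
The state $(1,S-1)$ has weight at least $w$. Arguing as before, we find that
\[ \kappa_w(0,S)\leq\max\{0,\kappa_w(1,S+1),\kappa_w(2,S)\}. \]
The state $(2,S)$ also has weight at least $w$. By the case already proved, and because $\phi(h_1)\leq1$,
\[ \kappa_w(2,S)\leq\max\big\{0,\kappa_w\big(1,(S+1)\cup\{1\}\big)\big\}\leq\max\{0,\kappa_w(1,S+1)\}. \]
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
We use induction on $w$, the case $w=0$ being trivial. Let $w\geq1$ and $\eps\in(0,1)$, and let $J=J(a,w,\eps)$ be given by Theorem~\ref{thm:high}.

Apply the successor map repeatedly to $\sigma$. The first coordinate decreases to $0$ and then alternates between $0$ and $1$. From that point on, each step just increases every element of the set by one. So we reach a state $(0,S')$ with $|S'|\geq w$ and $\min S'\geq J$. By Lemma~\ref{lem:succ}, $\kappa_w(\sigma)\leq\max\{0,\kappa_w(0,S')\}$.

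If $h_j(A)>Q^{1-\eps}$, then $\phi(h_j(A))\leq Q^\eps/B$. Applying Theorem~\ref{thm:high} to $w$ elements of $S'$, we find that for each fixed $b$ and all large $n$,
\[ \Psi_b(0,S')\leq(Q^\eps/B)^w+wQ^{-w}. \]
Hence $\kappa_w(\sigma)\leq w\eps$, and $\eps$ was arbitrary.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The lower bound}

We use two classical facts. By van der Corput's theorem \cite{Cas}, a symmetric convex body $\mathcal K$ in the span of a lattice $\Lambda$ of rank $\ell$ contains at least $\operatorname{vol}(\mathcal K)/(2^\ell\det\Lambda)$ points of $\Lambda$. By Vaaler's theorem \cite{Vaa}, every $\ell$-dimensional central section of $[-X,X]^m$ has volume at least $(2X)^\ell$.

Write $A_l$ for the leading $l\times l$ block of $A$. The Pfaffian of $A_{2i}$ is an affine function of the entry in position $(2i-1,2i)$, with slope $\Pf A_{2i-2}$. So $A_{n-r}$ is non-singular with probability at least $(2/3)^n$, and then $A_{n-r+1}$ has corank $1$.

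Let $1\leq k\leq r-1$ and $m=n-r+k$, and suppose that $A_m$ has corank $k$. The lattice $\Lambda:=\im A_m\cap\Z^m$ has rank $2\rho=n-r$. Since $\sum_ls_l^2\leq n^2X^2/2$, Fact~\ref{fact:normal}(2) and the inequality of arithmetic and geometric means give
\[ \det\Lambda\leq\big(n^2X^2/(2\rho)\big)^{\rho/2}\leq2^nX^{-r/2}Q, \]
where the middle expression is read as $1$ if $\rho=0$. The cube $[-X,X]^m$ contains at least $\max\{1,X^{n-r}/\det\Lambda\}$ points of $\Lambda$. Thus $A_{m+1}$ has corank $k+1$ with conditional probability at least
\[ 6^{-n}\max\{X^{-n},\,X^{r/2-k}Q^{-1}\}. \]
We multiply these bounds over $k$. Since $\sum_{k=1}^{r-1}(r/2-k)=0$, we obtain $\PP(\cork A\geq r)\geq6^{-rn}B^{-(r-1)}$.

\subsection{The upper bound}

We may assume that $\eps<1$. Put $a:=\eps/(4r)$. If $X<n^a$, then $B^{r-1}\leq n^{arn}\leq Q^\eps$ and there is nothing to prove. For each fixed $n$ the bound follows from \eqref{eq:PPVW}. So we assume that $X\geq n^a$ and that $n$ is large.

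The matrix $A$ is $0$-pinned, and the state $(r,\emptyset)$ has weight $r-1$. Theorem~\ref{thm:rec} gives
\begin{equation}\label{eq:exact}
\PP(\cork A=r)\leq Q^{o(1)}B^{-(r-1)},
\end{equation}
uniformly in $X\geq n^a$. It remains to treat larger coranks $k$. A matrix of corank $k$ has a non-singular principal submatrix of size $n-k$, because $\Omega_k\neq0$.

If $r\leq k\leq n^{2/3}$, then adding any $r$ indices to this submatrix gives a principal submatrix of size $n'=n-k+r$ and corank exactly $r$. Replacing $n$ by $n'$ changes $B$ and $Q$ by factors $Q^{o(1)}$. So \eqref{eq:exact} for $n'$, with a union bound over at most $2^n$ index sets, shows that these values of $k$ contribute at most $Q^{o(1)}B^{-(r-1)}$ in total.

If $k>n^{2/3}$, we use the fact that the Schur complement of the non-singular submatrix vanishes. This determines the $\binom k2$ entries on the complementary indices from the other entries. These values of $k$ therefore contribute at most $2^nN^{-n^{4/3}/3}$. Since $Q\leq X^{n/a}$, this is less than $Q^{-r}\leq B^{-(r-1)}$ for large $n$. Theorem~\ref{thm:main} follows. \qed

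\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:pf}]
Given $A_{n-1}$, the Pfaffian is a linear form in the last column. Divide $\{-X,\ldots,X\}^{n-1}$ into $2^{n-1}$ boxes by recording which coordinates are negative. One box contains at least a proportion $2^{-n}$ of the solutions of $\Pf A=z$. Subtracting a fixed solution in that box turns these into distinct solutions of $\Pf A=0$ in $\{-X,\ldots,X\}^{n-1}$. Hence $\PP(\Pf A=z)\leq2^n\PP(\Pf A=0)$, and we apply Theorem~\ref{thm:main} with $r=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:model}]
Both possible values of $n$ are $(1+o(1))\eta$. In case (1) we have $Q=H^{1/24+o(1)}$ and $X^n=H^{1/12-\lambda/2+o(1)}$. In case (2) we have $Q=H^{(1+\lambda/2)/24+o(1)}$ and $X^n=H^{1/12+o(1)}$. In both cases
\[ B=H^{\theta/24+o(1)},\qquad Q=H^{O(1)},\qquad 6^n=H^{o(1)}. \]
With probability $1/2$ the number $n-r$ is even, and Theorem~\ref{thm:main} applies. Otherwise corank at least $r$ means corank at least $r+1$, and the theorem gives an upper bound that is no larger, up to a factor $H^{o(1)}$. This proves the first assertion.

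The number of elliptic curves of height at most $H$ is asymptotic to a constant times $H^{5/6}$ (see \cite{Poo}). By partial summation, the expected number of them with $\rk'_E\geq r$ has the size stated in each of the three cases. The events are independent. So their number is almost surely bounded if its expectation is bounded, and is almost surely asymptotic to its expectation otherwise.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:count}}\label{app}

For a lattice $\Gamma$ and $\tau>0$, write $\rho_\tau(\Gamma):=\sum_{y\in\Gamma}e^{-\pi\|y\|^2/\tau^2}$. Put $T:=10(\log n+2)$. The reverse Minkowski theorem \cite[Theorem 1.2]{RSD} is the following statement.

\begin{theorem}\label{thm:RSD}
If $\Gamma$ has rank at most $n$ and all its sublattices have determinant at least $1$, then $\rho_{1/T}(\Gamma)\leq3/2$.
\end{theorem}

The deduction of Lemma~\ref{lem:count} is standard and follows the use of the canonical filtration in \cite{RSD}. We need two well-known consequences of Poisson summation. First, $\rho_{c\tau}(\Gamma)\leq c^{\rk\Gamma}\rho_\tau(\Gamma)$ for $c\geq1$. Second, $\rho_1(\Gamma)\leq\rho_1(M)\rho_1(\Gamma/M)$ for every primitive sublattice $M$, where $\Gamma/M$ is the projection of $\Gamma$ orthogonal to $M$.

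\begin{proof}[Proof of Lemma~\ref{lem:count}]
By scaling we may take $t=1$. In the span of any sublattice $M$, the ball of radius $\sqrt n$ contains a centred cube of side $2$. By van der Corput's theorem it contains at least $1/\det M$ points of $M$. This gives the lower bound.

The number of points of norm at most $R\sqrt n$ is at most $e^{\pi R^2n}\rho_1(\Gamma)$. For the upper bound it is therefore enough to prove that
\[ \rho_1(\Gamma)\leq(2T)^{\rk\Gamma}\mu_\Gamma(1). \]
We use induction on the rank, the case of rank $0$ being trivial. Choose a non-zero sublattice $M$ minimizing $\lambda:=(\det M)^{1/\rk M}$; it is necessarily primitive.

If $\lambda\geq1$, then Theorem~\ref{thm:RSD} gives $\rho_1(\Gamma)\leq\frac32T^{\rk\Gamma}$, which suffices because $\mu_\Gamma(1)\geq1$. If $\lambda<1$, then Theorem~\ref{thm:RSD} applies to $\lambda^{-1}M$, and so
\[ \rho_1(M)\leq(T/\lambda)^{\rk M}\rho_{\lambda/T}(M)\leq(2T)^{\rk M}/\det M. \]
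The preimage in $\Gamma$ of a sublattice $M'\subseteq\Gamma/M$ has determinant $\det M\cdot\det M'$. Hence $\mu_{\Gamma/M}(1)/\det M\leq\mu_\Gamma(1)$, and the induction hypothesis for $\Gamma/M$ completes the proof.
\end{proof}

\end{document}
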